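\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Mb}[1]{\overline{\mathcal M}_{#1}}
\newcommand{\Pp}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Fi}{\mathbf F}
\newcommand{\Ll}{\mathbf L}
\newcommand{\E}{\mathbf E}
\newcommand{\s}{\mathbb S}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title{The rational cohomology of $\Mb4$ via cuspidal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bergstr\"om and Tommasi that describes the rational
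cohomology of $\Mb4$ and its Hodge structure. It rests on a count of irreducible curves with
nodes and cusps over finite fields, and is carried out entirely by hand.
\end{abstract}

\tableofcontents

\section{Introduction and results}

The purpose of this paper is to give a direct proof of the following result on the moduli space
$\Mb4$ of stable curves of genus 4. We write $\Ll$ for the class of $\Q(-1)$ in the Grothendieck
group of rational Hodge structures.

\begin{theorem}[Bergstr\"om--Tommasi \cite{BT}]\label{main}
The space $\Mb4$ has Hodge Euler characteristic
$$\Ll^9+4\Ll^8+13\Ll^7+32\Ll^6+50\Ll^5+50\Ll^4+32\Ll^3+13\Ll^2+4\Ll+\mathbf 1.$$
More precisely, its odd rational cohomology vanishes, and $H^{2i}(\Mb4;\Q)$ is a sum of copies
of $\Q(-i)$, their number being the coefficient of $\Ll^i$.
\end{theorem}

The proof in \cite{BT} requires the $\s_n$-equivariant Hodge Euler characteristics of all
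$\mathcal M_{g,n}$ with $2g+n\le8$, among them that of $\mathcal M_4$, found in \cite{To} by
Vassiliev--Gorinov's method. A computer then assembles them by the formula of Getzler and
Kapranov \cite{GK}. Bergstr\"om, Faber and Payne \cite{BFP} gave a second proof, in which
$\mathcal M_4$ is treated by an approximate sieve count of non-singular curves on quadrics. For
the boundary they still use the counts in lower genus and a computer. A third route is to show
that the cohomology is tautological, as Canning and Larson did in \cite{CL}, and to find the
ranks of the tautological groups by machine. This is the basis of the recent calculations in
genus 5 and 6 in \cite{BCPS}.

Our proof uses none of these results. By a general criterion of Van den Bogaart and Edixhoven
\cite{BE}, it is enough to count the points of $\Mb4$ over $\Fi_q$ up to $O(q^4)$, so that all
loci of codimension 5 may be ignored. The simplification comes from never singling out the
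non-singular curves. We count the following larger class instead.

\begin{definition}
A point of a curve is \emph{bad} if it is singular and is neither a node nor an ordinary cusp. A
projective curve is \emph{good} if it is integral and has no bad points.
\end{definition}

This has two advantages. First, in the linear systems that contain the canonical models, the
curves that are not good have codimension 3, whereas the singular ones have codimension 1. At our
precision no sieve is needed to remove them. Second, cusps can be traded for elliptic tails. Once
self-nodes and elliptic tails are absorbed into the vertices of the dual graph, only twelve graphs
remain to be considered.

Put $t=1/q$. For $g+n\ge3$ and $\sigma\in\s_n$, let $q^{3g-3+n}K_{g,n}^\sigma$ be the number of
good curves of arithmetic genus $g$ over $\Fi_q$, with $n$ distinct non-singular marked points
that Frobenius permutes by $\sigma$. Let $K_{g,n}$ be the mean of $K_{g,n}^\sigma$ over $\s_n$.
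The counts that we need are the following.

\begin{theorem}\label{counts}
In characteristic at least $5$ we have
\begin{gather*}
K_{4,0}=1+2t+5t^2+5t^3+4t^4+O(t^5),\qquad K_{3,1}=1+3t+5t^2+3t^3+O(t^4),\\
K_{2,1}=1+2t+2t^2+O(t^4),\quad K_{2,2}=1+2t+2t^2+O(t^3),\quad K_{2,3}=1+2t+O(t^2),
\end{gather*}
and, for every $\sigma$,
\begin{gather*}
K^\sigma_{1,2}=1+t,\qquad K^\sigma_{1,3}=1+t+O(t^2),\qquad K^\sigma_{1,4}=1+O(t),\\
K^\sigma_{0,3}=1,\qquad K^\sigma_{0,n}=1+O(t).
\end{gather*}
\end{theorem}

Several ingredients come from earlier work. The closest is \cite{BFP}, from which we take the use
of approximate counts and the sum over the three types of quadrics. The exchange of elliptic tails
for cusps is due to Schubert \cite{Sch}; see also \cite{HH}. That strata become simpler when worse
singularities are admitted is the principle behind the calculations of Chow rings in \cite{DPV}
and \cite{Pe}. Averaging over all hyperelliptic equations by interpolation appears in \cite{BT}
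and \cite{Be}, and normal forms like ours in genus one appear in \cite{LP}.

The paper is organized as follows. In Section~\ref{strata} we estimate the number of points of
$\Mb4$, assuming Theorem~\ref{counts}, and in Section~\ref{cohom} we deduce Theorem~\ref{main}.
Theorem~\ref{counts} is proved in Section~\ref{low} for $g\le3$ and in Section~\ref{four} for
$g=4$.

\subsection*{Notation}
We fix a prime $p\ge5$. The field $k=\Fi_q$ has characteristic $p$ and Frobenius map $\Fr$, and
implied constants do not depend on $q$. Genus means arithmetic genus. Components, singularities
and integrality are taken over $\bar k$. A \emph{$\sigma$-tuple} is a tuple of distinct
$\bar k$-points with $\Fr(P_i)=P_{\sigma(i)}$. Averaging over $\sigma$ amounts to counting
Frobenius-stable sets of $n$ points.

The \emph{number} of (marked) curves of some kind over $k$ is the sum of $1/\abs{\Aut_k}$ over
their $k$-isomorphism classes. All curves counted in this way will have finite automorphism
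groups over $\bar k$. Their number is therefore also the number of $\bar k$-isomorphism classes
fixed by Frobenius (see \cite[Proposition 1.3]{BFP}).

For a function $w$ on a finite-dimensional $k$-vector space $V$ and a subset $A\subset V$, we put
$\E(w;A)=\abs V^{-1}\sum_{F\in A}w(F)$ and $\E(w)=\E(w;V)$. The \emph{density} of $A$ is
$\E(1;A)$. A constructible set of dimension $d$, defined by boundedly many polynomials of bounded
degree, has $O(q^d)$ points over $k$. Thus the loci of codimension $c$ that we meet have density
$O(t^c)$.

\section{A coarse stratification of $\Mb4$}\label{strata}

An \emph{elliptic tail} of a stable curve is an unmarked irreducible component of genus one that
meets the rest of the curve in a single point.

\begin{definition}
Let $g+n\ge3$. A \emph{block} of type $(g,n)$ is a curve of genus $g$ consisting of an irreducible
nodal curve with $n$ distinct non-singular marked points, its \emph{core}, and any number of
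elliptic tails attached at further distinct non-singular points of the core. We define
$B^\sigma_{g,n}$ and $B_{g,n}$ like $K^\sigma_{g,n}$ and $K_{g,n}$, with blocks in place of good
curves.
\end{definition}

The inequality $g+n\ge3$ ensures that a block is stable and that its core is not an elliptic tail.

\begin{lemma}\label{tails}
We have
$\displaystyle B^\sigma_{g,n}=\sum_{j=0}^g\frac{t^j}{j!}\sum_{\tau\in\s_j}K^{\sigma\times\tau}_{g-j,n+j}$.
\end{lemma}

\begin{proof}
A block over $k$ is given by its marked core $C$, the reduced divisor $D\subset C$ along which the
tails are attached, and an object of $\Mb{1,1}(k(x))$ for each closed point $x$ of $D$. The coarse
space of $\Mb{1,1}$ is $\Pp^1$. Hence we have to count the pairs $(C,D)$ with multiplicity
$$\prod_{x\in D}(1+q^{\deg x})=\sum_{D'\subset D}q^{\deg D'},$$
where $D'$ runs over the subdivisors defined over $k$.

Given $D'$, pinch $C$ to a cusp at each geometric point of $D\setminus D'$, by replacing the local
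ring with its subring $\bar k+\mathfrak m^2$. This involves no choice, so it is defined over $k$,
and it is undone by normalizing the cusps. The triples $(C,D,D')$ with $\deg D'=j$ are therefore
equivalent to the good curves of genus $g-j$ marked with a $\sigma$-tuple and a Frobenius-stable
set of $j$ further points. Their number is
$q^{3g-3+n-2j}\frac1{j!}\sum_\tau K^{\sigma\times\tau}_{g-j,n+j}$, and each has multiplicity $q^j$.
\end{proof}

Substituting Theorem~\ref{counts} into Lemma~\ref{tails} gives
\begin{align*}
B_{4,0}&=(1+2t+5t^2+5t^3+4t^4)+t(1+3t+5t^2+3t^3)\\
&\qquad+t^2(1+2t+2t^2)+t^3(1+t)+t^4+O(t^5)\\
&=1+3t+9t^2+13t^3+11t^4+O(t^5),
\end{align*}
and in the same way
\begin{gather*}
B_{2,1}=1+3t+4t^2+O(t^4),\quad B_{2,2}=1+3t+4t^2+O(t^3),\quad B_{2,3}=1+3t+O(t^2),\\
B^\sigma_{1,2}=1+2t,\quad B^\sigma_{1,3}=1+2t+O(t^2),\quad B^\sigma_{1,4}=1+O(t),\quad
B^\sigma_{0,3}=1,\quad B^\sigma_{0,4}=1+O(t).
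\end{gather*}

\begin{proposition}\label{estimate}
The number of stable curves of genus $4$ over $k$ is
$$q^9+4q^8+13q^7+32q^6+50q^5+O(q^4).$$
\end{proposition}

\begin{proof}
In a stable curve of genus 4, a component of genus $h$ that is not an elliptic tail meets the
other components in at least $3-h$ points. Together with the elliptic tails attached to it, it
therefore forms a block. No two elliptic tails meet, so the curve is canonically a union of
blocks. Let $\Gamma$ be the graph whose vertices are the blocks, labelled by their genera, and
whose edges are the nodes joining distinct blocks. It is connected and has no loops.

Suppose that $\Gamma$ has $m$ vertices, of types $(g_v,n_v)$, and $e$ edges. Over $\bar k$, the
isomorphism classes of curves with graph $\Gamma$ are the $\Aut\Gamma$-orbits on the set $X$ of
tuples of isomorphism classes of blocks of these types. They form a stratum of dimension
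$\sum_v(3g_v-3+n_v)=9-e$, so we may assume $e\le4$.

\emph{The graphs.} We have $\sum g_v=3+m-e$ and $\sum n_v=2e$. Summing the inequalities
$g_v+n_v\ge3$ gives $2m\le e+3$, hence $m\le3$. A loopless graph on at most three vertices is
determined by its valences. For $m=2$ they are $(e,e)$. For $m=3$ they are $(2,2,2)$ or $(1,2,3)$
if $e=3$, and $(2,3,3)$, $(2,2,4)$ or $(1,3,4)$ if $e=4$. Distributing the genus subject to
$g_v\ge3-n_v$ gives the twelve graphs of Table~\ref{graphs}.

\begin{table}[ht]
\caption{The strata of codimension at most 4.}\label{graphs}
$$\begin{array}{|c|l|l|rrrrr|}\hline
e&\text{Types }(g_v,n_v)&q^{-9}\cdot\text{number, up to }O(t^5)&1&t&t^2&t^3&t^4\\\hline
0&(4,0)&B_{4,0}&1&3&9&13&11\\[2pt]
1&(2,1),(2,1)&\frac t2\bigl(B_{2,1}^2+B_{2,1}(t^2)\bigr)&&1&3&10&12\\[2pt]
2&(2,2),(1,2)&t^2B_{2,2}\cdot(1+2t)&&&1&5&10\\[2pt]
3&(2,3),(0,3)&t^3B_{2,3}&&&&1&3\\[2pt]
3&(1,3),(1,3)&\frac{t^3}2\bigl((1+2t)^2+1\bigr)&&&&1&2\\[2pt]
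3&(1,2),(1,2),(1,2)&\frac{t^3}6\bigl((1+2t)^3+3(1+2t)+2\bigr)&&&&1&2\\[2pt]
3&(2,1),(1,2),(0,3)&t^3B_{2,1}\cdot(1+2t)&&&&1&5\\[2pt]
4&(1,4),(0,4)&t^4&&&&&1\\
4&(2,2),(0,3),(0,3)&t^4&&&&&1\\
4&(1,2),(1,3),(0,3)&t^4&&&&&1\\
4&(1,2),(1,2),(0,4)&t^4&&&&&1\\
4&(2,1),(0,3),(0,4)&t^4&&&&&1\\\hline
&\text{Total}&&1&4&13&32&50\\\hline
\end{array}$$
\end{table}

\emph{Their contributions.} The number of Frobenius-stable orbits in $X$ is the mean, over
$\alpha\in\Aut\Gamma$, of the number of $x\in X$ with $\Fr x=\alpha x$. Such an $x$ amounts to
one block for each cycle of $\alpha$ on the vertices. If the cycle through $v$ has length $r$,
this block is defined over $\Fi_{q^r}$, with its marked points twisted by the permutation
$\sigma$ that $\alpha^r$ induces on the edges at $v$. So the number of curves with graph $\Gamma$
is $q^9$ times
$$\frac{t^e}{\abs{\Aut\Gamma}}\sum_{\alpha\in\Aut\Gamma}\ \prod_{\text{cycles of }\alpha}
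B^{\sigma}_{g_v,n_v}(t^r),$$
where the argument $t^r$ indicates that the count is made over $\Fi_{q^r}$.

To the precision needed, the factors of genus at most one do not depend on $\sigma$. Outside the
second row of the table there is at most one vertex of genus 2. The group $\Aut\Gamma$ induces all
permutations of its edges, so its factor averages to $B_{2,n}$. Finally, if $e\ge3$, a factor with
$r\ge2$ may be replaced by 1. This gives the third column of the table, and the proposition
follows by addition.
\end{proof}

\section{From the estimate to cohomology}\label{cohom}

\begin{theorem}[{\cite[Theorem 2.1 and Corollary 5.3]{BE}}]\label{vdBE}
Let $\mathcal X$ be a Deligne--Mumford stack, smooth and proper over $\Z$ of pure relative
dimension $d$. Suppose that the coarse space of $\mathcal X_\Q$ is the quotient of a smooth
projective $\Q$-scheme by a finite group. Let $b_0,\dots,b_d\in\Q$ satisfy $b_i=b_{d-i}$, and
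suppose that
$$\#\mathcal X(\Fi_{p^r})=\sum_ib_ip^{ri}+o(p^{rd/2})\qquad(r\to\infty)$$
for all $p$ in a set of primes of Dirichlet density $1$. Then $\mathcal X(\mathbf C)$ has no odd
rational cohomology, and $H^{2i}(\mathcal X(\mathbf C);\Q)\cong\Q(-i)^{b_i}$ as Hodge structures.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
The stack $\Mb4$ is smooth and proper over $\Z$ of relative dimension 9 by \cite{DM}, and its
coarse space is a quotient of the required kind by \cite{BP}. Since $q^4=o(q^{9/2})$,
Proposition~\ref{estimate} verifies the remaining hypothesis for all $p\ge5$, with
$(b_i)=(1,4,13,32,50,50,32,13,4,1)$.
\end{proof}

\section{Counting good curves over finite fields}\label{low}

\subsection{Preparation}
Good curves are Gorenstein, so the following classical result applies to them.

\begin{theorem}[Rosenlicht \cite{Ro}; see {\cite[Sections 2 and 4]{KM}}]\label{canon}
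On an integral projective Gorenstein curve of genus $g\ge2$, the dualizing sheaf $\omega$ defines
a morphism to $\Pp^{g-1}$. If the curve is hyperelliptic, that is, has a map of degree $2$ to
$\Pp^1$, then this morphism is that map followed by the Veronese embedding. Otherwise it is an
embedding.
\end{theorem}

The next two lemmas allow us to discard the curves with bad points. For the equation $0$, we
regard every point as bad.

\begin{lemma}\label{jets}
Let $f=f_0+f_1+\cdots$ be the expansion in homogeneous parts of the equation of a curve, in local
coordinates $x,y$ at a non-singular point $P$ of a surface.
\begin{itemize}
\item[(i)] The point $P$ is bad if and only if $f_0=f_1=0$ and there is a linear form
$\lambda\ne0$ over $\bar k$ with $\lambda^2\mid f_2$ and $\lambda\mid f_3$.
\item[(ii)] The bad $3$-jets form an irreducible set of codimension $5$ and density
$t^5+t^6-t^7$. Their $2$-jets form a set of codimension $4$.
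\item[(iii)] If $f=yh$, then $P$ is bad if and only if $x^2$ divides $h(x,0)$.
\end{itemize}
\end{lemma}

\begin{proof}
A singular point is a node if and only if $f_2$ is non-degenerate. It is a cusp if and only if
$f_2=\lambda^2\ne0$ and $\lambda\nmid f_3$. This gives (i), from which (iii) follows at once. The
bad 3-jets are those of the form $c\lambda^2+\lambda h_2$, with $c$ a constant and $h_2$ a
quadratic form, so they form an irreducible set. Of the $q^{10}$ jets over $k$, there are $q^4$
bad ones with $f_2=0$ and $(q^2-1)q^3$ with $f_2\ne0$. This proves (ii).
\end{proof}

\begin{lemma}\label{once}
Let $V$ be a $k$-vector space of forms on a projective surface $S$. Suppose that the triples
$(F,P,P')$, where $P\ne P'$ are bad points of $F$, form a set of dimension at most $\dim V-c$.
Then, for any function $w=O(1)$ on $V$,
$$\E(w;\text{some point is bad})=\sum_{P\in S(k)}\E(w;P\text{ is bad})+O(t^c).$$
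\end{lemma}

\begin{proof}
If $F$ has exactly one bad point, that point is rational, and $F$ contributes equally to both
sides. The remaining forms $F$ and pairs $(F,P)$ lie in projections of the set of triples.
\end{proof}

\subsection{Curves of genus zero and one}
On $\Pp^1$ there are $q^n+O(q^{n-1})$ $\sigma$-tuples, and for $n=3$ the group $\PGL_2(k)$
permutes them simply transitively. This gives $K^\sigma_{0,n}$. Every integral curve of genus one
is good. We describe these curves by means of the divisor $D$ of marked points.

For $n=2$, the system $\abs D$ yields an equation $y^2=\epsilon x^4+ax^2+bx+c$ with $D$ at
infinity. Here $\epsilon$ is 1 if $\sigma$ is trivial and a fixed non-square otherwise, and
$y/x^2$ equals a fixed square root of $\epsilon$ at the first marked point. The isomorphisms are
the maps $(x,y)\mapsto(\mu x,\mu^2y)$ with $\mu\in k^*$. The curve is integral unless the
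right-hand side is one of the $q$ polynomials $\epsilon(x^2+d)^2$. Hence
$q^2K^\sigma_{1,2}=(q^3-q)/(q-1)=q^2+q$.

For $n=3$ or $4$, the system $\abs D$ embeds the curve in $\Pp^{n-1}$, as a cubic or as an
intersection of two quadrics. The marked points form a projective frame of a hyperplane $z=0$, so
we can move them to a fixed $\sigma$-tuple. Choose equations $h$, respectively $h_1,h_2$, of this
tuple in the hyperplane. The curve then has unique equations of the form $h+za$, respectively
$h_1+za_1,\ h_2+za_2$. There are $q^{2n}$ such equations or pairs of equations. The isomorphisms
are the $q^{n-1}(q-1)$ projectivities that fix the hyperplane pointwise. So
$(1-t)K^\sigma_{1,n}$ is the density of the equations that define integral curves.

The general equation defines a non-singular curve, whence $K^\sigma_{1,4}=1+O(t)$. A non-integral
cubic contains a line through a marked point. Such lines depend on one parameter and each imposes
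three conditions, whence $K^\sigma_{1,3}=1+t+O(t^2)$.

\subsection{Hyperelliptic curves}\label{hyp}
Every form of $\Pp^1$ over $k$ is trivial. By Theorem~\ref{canon}, a good hyperelliptic curve of
genus $g\ge2$ thus has an equation $y^2=f$, where $f$ is a binary form of degree $2g+2$ over $k$.
The isomorphisms are given by the group $(\GL_2(k)\times k^*)/k^*$, of order $q^4(1-t)(1-t^2)$.
Let $q^nw_n(f)$ be the number of Frobenius-stable sets of $n$ non-singular points on $y^2=f$. Then
$w_n=O(1)$, and the hyperelliptic curves contribute
\begin{equation}\label{hypeq}
t^{g-2}\,\frac{\E(w_n;\text{good})}{(1-t)(1-t^2)}
\end{equation}
to $K_{g,n}$. The curve is good unless $f$ has a root of multiplicity at least 4 or is a square
over $\bar k$. These conditions have codimension 3 and $g+1$, so
$\E(w_n;\text{good})=\E(w_n)+O(t^3)$.

Let $n\le3$. A set counted by $w_n$ has one point above each geometric point of a reduced divisor
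$D_1\subset\Pp^1$, and two above each geometric point of a disjoint reduced divisor $D_2$, where
$\deg D_1+2\deg D_2=n$. Above a closed point $x$ of degree $d$, the mean number of non-singular
$k(x)$-points is $1-t^{2d}$, and the fibre has two geometric points with probability $1-t^d$. The
restriction of $f$ to $2D_1+2D_2$ is arbitrary, because this divisor has degree at most 6. The
closed points therefore behave independently. Since $\Pp^1$ has $q^3-q$ reduced divisors of
degree 3, we find
\begin{align*}
q\,\E(w_1)&=(q+1)(1-t^2),\\
q^2\E(w_2)&=\tbinom{q+1}2(1-t^2)^2+\tbinom q2(1-t^4)+(q+1)(1-t)=q^2+q-1+O(t),\\
q^3\E(w_3)&=(q^3-q)(1+O(t^2))+(q+1)q(1+O(t))=q^3+q^2+O(q).
\end{align*}
All good curves of genus 2 are hyperelliptic, so \eqref{hypeq} gives the stated values of
$K_{2,2}$ and $K_{2,3}$. It also gives the hyperelliptic contributions
\begin{equation}\label{hyp34}
t+2t^2+2t^3+O(t^4)\ \text{ to }K_{3,1},\qquad t^2+t^3+2t^4+O(t^5)\ \text{ to }K_{4,0}.
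\end{equation}

For $K_{2,1}$ we need one more term. The sextics with a fourfold root have density $t^3+O(t^4)$,
and so do the constant multiples of squares. The two sets meet in codimension 4, and both are
stable under multiplication by a non-square $\epsilon$. For $f\ne0$ we have
$w_1(f)+w_1(\epsilon f)=2+O(t)$. Hence
$$K_{2,1}=\frac{(1+t)(1-t^2)-2t^3}{(1-t)(1-t^2)}+O(t^4)=1+2t+2t^2+O(t^4).$$

\subsection{Quartic curves}
By Theorem~\ref{canon}, the other good curves of genus 3 are the good plane quartics. For a
ternary quartic form $F$, let $qw(F)$ be the number of non-singular $k$-points of $F=0$. Dividing
by $\abs{\GL_3(k)}$, we see that the quartics contribute
$$\frac{\E(w;\text{good})}{(1-t)(1-t^2)(1-t^3)}$$
to $K_{3,1}$. A given rational point is a non-singular point of the curve with probability
$t(1-t^2)$, so $\E(w)=(1+t+t^2)(1-t^2)$. There are two corrections to make.

\emph{Quartics with a bad point.} To be singular at $[1:0:0]$ and $[0:1:0]$ is six linear
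conditions. The quadratic parts at these points are then $ay^2+byz+cz^2$ and $ax^2+b'xz+c'z^2$,
with $a,b,c,b',c'$ arbitrary. They are both degenerate in codimension 2. So Lemma~\ref{once}
applies, with codimension $8-4=4$.

Let $P\ne P_0$ be rational points. Choose affine coordinates with $P$ at the origin and $P_0$ at
infinity, and write $F=f_0+\dots+f_4$. Whether $P$ is bad does not depend on $f_4$. The curve
contains $P_0$ if and only if $f_4$ vanishes there, and it is non-singular at $P_0$ if this zero is
simple. So, given that $P$ is bad, $P_0$ is a non-singular point with probability $t+O(t^2)$, and
$w$ has mean $1+O(t)$. By Lemma~\ref{jets}(ii), the correction is $t^3+O(t^4)$.

\emph{Reducible quartics without bad points.} Pairs of conics have codimension 4. Outside
codimension 4, we are therefore left with the unions of a non-singular cubic and a transversal
line. These have density $t^3+O(t^4)$. A rational point lies on a proportion $t$ of all cubics, so
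$w$ has mean $2+O(t)$ on this locus. The correction is $2t^3+O(t^4)$.

The quartics thus contribute $(1-t)^{-2}-3t^3+O(t^4)=1+2t+3t^2+t^3+O(t^4)$. Adding \eqref{hyp34}
gives $K_{3,1}$.

\section{Curves on quadric surfaces}\label{four}

\subsection{The three quadrics}
A good non-hyperelliptic curve of genus 4 is canonically embedded in $\Pp^3$ with degree 6. Since
$h^0(\omega^2)=9$, it lies on a quadric $Q$, which is integral and, by B\'ezout's theorem, unique.
Since $h^0(\omega^3)=15$, it lies on a cubic not containing $Q$, and by degree it is the complete
intersection of the two. Conversely, such complete intersections are canonically embedded, by
adjunction.

There are three integral quadrics over $k$ up to $\PGL_4(k)$. In the following table, points and
lines are counted over $k$, and $\Aut Q$ is the stabilizer in $\PGL_4(k)$.
$$\begin{array}{l|c|c|l}
Q&\text{non-singular points}&\text{lines}&\abs{\Aut Q}\\\hline
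\text{split}&(q+1)^2&2(q+1)&2\abs{\PGL_2(k)}^2=2q^6(1-t^2)^2\\
\text{non-split}&q^2+1&0&2\abs{\PGL_2(\Fi_{q^2})}=2q^6(1-t^4)\\
\text{cone}&q^2+q&q+1&q^3(q-1)\abs{\PGL_2(k)}=q^7(1-t)(1-t^2)
\end{array}$$
Let $\gamma_Q$ be the density of the good curves in the 16-dimensional space
$V=H^0(\mathcal O_Q(3))$. The non-hyperelliptic curves contribute to $K_{4,0}$ the sum
\begin{equation}\label{sumQ}
q^{-9}\sum_Q\frac{q^{16}\gamma_Q}{(q-1)\abs{\Aut Q}}.
\end{equation}
We therefore need $\gamma_Q$ up to $O(t^5)$ if $Q$ is non-singular, and up to $O(t^4)$ for the
cone.

Over $\bar k$, the elements of $V$ are the forms of bidegree $(3,3)$ on $\Pp^1\times\Pp^1$, or of
degree 6 on the cone $\Pp(1,1,2)$. A line on $Q$ has an equation of bidegree $(1,0)$ or $(0,1)$,
respectively of degree 1.

\subsection{Curves with a bad point}

\begin{proposition}\label{badQ}
The forms in $V$ with a bad point have density $t^3+3t^4+O(t^5)$ on the split quadric,
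$t^3+t^4+O(t^5)$ on the non-split quadric, and $2t^3+O(t^4)$ on the cone.
\end{proposition}

\begin{proof}
We first check the hypothesis of Lemma~\ref{once}, with $c=5$ for non-singular $Q$ and $c=4$ for
the cone. There are three kinds of pairs $P\ne P'$.

(a) \emph{The line $PP'$ does not lie on $Q$} (four parameters). Choose coordinates with
$P=[1:0:0:0]$, $P'=[0:0:0:1]$ and $Q=\{x_0x_3=\phi(x_1,x_2)\}$. Each $F\in V$ is uniquely of the
form
\begin{equation}\label{basis}
x_0^3f_0+x_0^2f_1+x_0f_2+f_3+x_3f_2'+x_3^2f_1'+x_3^3f_0',
\end{equation}
where $f_i$ and $f_i'$ are forms of degree $i$ in $x_1,x_2$. Its 3-jet at $P$ is
$f_0+f_1+f_2+f_3$, and its 2-jet at $P'$ is $f_0'+f_1'+f_2'$. By Lemma~\ref{jets}(ii), the two
points are both bad in codimension at least $5+4=9$.

(b) \emph{Both points are non-singular on $Q$ and lie on a line $\ell=\{\lambda=0\}$ of $Q$}
(three parameters). If both are bad, the cubic $F|_\ell$ has two double zeros, so $F=\lambda G$.
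By Lemma~\ref{jets}(iii), $G|_\ell$ also has two double zeros. It has degree at most 3 in an
affine coordinate on $\ell$, so $\lambda^2\mid F$. This has codimension 8 for non-singular $Q$
and 7 for the cone.

(c) \emph{One of the points, say $P'$, is the vertex} (two parameters). Use \eqref{basis} for $P$
and an auxiliary point, with $\phi=x_2^2$. The curve contains the vertex if and only if
$f_3(1,0)=0$. This is a non-trivial condition on the irreducible set of bad 3-jets at $P$, so we
get codimension at least 6.

Subtracting the number of parameters in each case, we see that Lemma~\ref{once} applies. By
\eqref{basis}, the 3-jet of $F$ at a non-singular point of $Q$ is arbitrary. Each such rational
point therefore contributes $t^5+t^6-t^7$. This settles the non-singular quadrics, and gives
$t^3+O(t^4)$ on the cone.

It remains to add the contribution of the vertex. Write the cone in affine coordinates as
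$xz=y^2$, and let $F=F_0+F_1+F_2+F_3$ run over all polynomials of degree at most 3 in $x,y,z$. We
need $F_0=0$, and can ignore the case $F_0=F_1=0$, of density $t^4$. The curve is then cut out by
$y^2-xz$ on the surface $F=0$, which is non-singular at the origin. It has a node there unless the
plane $F_1=0$ is tangent to the cone, which happens for $q^2-1$ of the $q^3$ linear forms. In that
case we may assume by symmetry that $F_1=z$. Eliminating $z$ gives an equation with 3-jet
$y^2+xF_2(x,y,0)$, which is bad if and only if $F_2(1,0,0)=0$. So the vertex contributes
$t\cdot(t-t^3)\cdot t+O(t^4)=t^3+O(t^4)$.
\end{proof}

\subsection{Reducible curves}
A curve without bad points is reduced, so if it is not good, it is reducible.

\begin{proposition}\label{redQ}
The forms in $V$ that define reducible curves without bad points have density $2t^3+t^4+O(t^5)$
on the split quadric, $t^4+O(t^5)$ on the non-split quadric, and $t^3+O(t^4)$ on the cone.
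\end{proposition}

\begin{proof}
A reducible curve has a component of degree $d=1$, $2$ or $3$. Its equation has bidegree $(1,0)$,
$(1,1)$ or $(1,2)$ up to order, or degree $d$ on $\Pp(1,1,2)$. In either case, this equation and
the complementary factor lie in spaces of dimensions $(2,12)$, $(4,9)$ or $(6,6)$. The products
thus have codimension 3, 4 or 5 in $V$. We need only consider lines and, on the non-singular
quadrics, conics.

\emph{Lines.} A pair of lines depends on two parameters and imposes at least seven conditions. Up
to $O(t^5)$, we may therefore sum over the rational lines $\ell=\{\lambda=0\}$ of $Q$. For each of
them, the forms $F=\lambda G$ have density $t^4$.

On the cone, the general such form defines a nodal curve. Indeed, this holds for a union of three
plane sections that are general subject to the first containing $\ell$. So the lines contribute
$(q+1)t^4(1+O(t))=t^3+O(t^4)$.

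On the split quadric, the 2-jet of $F=\lambda G$ at a point $P\notin\ell$ is arbitrary, as one
sees by multiplying quadratic forms with a linear form that vanishes on $\ell$ but not at $P$. By
Lemma~\ref{jets}(ii), bad points off $\ell$ occur in codimension at least $4-2=2$. By
Lemma~\ref{jets}(iii), there is no bad point on $\ell$ if and only if the binary cubic $G|_\ell$
has three distinct roots. This cubic is arbitrary, so the condition holds with probability
$(1-t)(1-t^2)$. The lines contribute $2(q+1)t^4(1-t+O(t^2))=2t^3+O(t^5)$.

\emph{Conics.} On a non-singular $Q$, the general product of a linear and a quadratic form defines
two non-singular irreducible curves, of degrees 2 and 4, that meet transversally. This curve has
no bad point, contains no line, and determines the plane. The conics therefore contribute
$\abs{\Pp^3(k)}\,q^9t^{16}(1+O(t))=t^4+O(t^5)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{counts}]
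By Propositions~\ref{badQ} and~\ref{redQ}, the sum \eqref{sumQ} is, up to $O(t^5)$,
\begin{multline*}
\frac1{1-t}\left(\frac{1-3t^3-4t^4}{2(1-t^2)^2}+\frac{1-t^3-2t^4}{2(1-t^4)}
+\frac{t(1-3t^3)}{(1-t)(1-t^2)}\right)\\
=\frac{1+t+2t^2-2t^4}{1-t}+O(t^5)=1+2t+4t^2+4t^3+2t^4+O(t^5).
\end{multline*}
Adding \eqref{hyp34} gives $K_{4,0}=1+2t+5t^2+5t^3+4t^4+O(t^5)$.
\end{proof}

\end{document}
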